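\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Li}{\mathscr{L}_\infty}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\SVM}{\mathsf{SVM}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\spn}{\mathrm{span}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

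\begin{document}

\title[Higher-order stability and quotients of $\ell_\infty$]{Higher-order stability of vector measures\\ and separable injectivity of quotients of $\ell_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\ell_\infty/\Ca[0,1]$ is not separably injective; equivalently, there is a non-trivial twisted sum of $\Ca[0,1]$ and a subspace of $\ell_1$. In fact, $\Ext^n(X,Y)\neq0$ for every $n\geq1$ whenever $X$ and $Y$ are separable Banach spaces, $X$ contains a normalised uniformly weakly null sequence and $Y$ contains $\Ca(\omega^\omega)$. This applies to $X=c_0$, $\ell_2$, $L_1$ and $\Ca[0,1]$. The proof treats $\Ext^n$ as the obstruction in a stability problem of order $n$ for vector measures on finite algebras, and produces unstable families by a stepping-up construction. In the opposite direction, we show that the quotient of $\ell_\infty$ by a Bourgain--Delbaen space with parameter $a<1$ is separably injective, although the space itself is not.
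\end{abstract}

\maketitle

\section{Introduction}
\noindent
The theory of extensions of operators between separable Banach spaces grew out of the contrast between two classical examples. The space $c_0$ is complemented in every separable superspace, whereas $\Ca[0,1]$ is not. In homological language, this contrast is recorded by the functor $\Ext=\Ext^1$, which classifies twisted sums. It is natural to ask whether it is still visible to the higher functors $\Ext^n$, or whether it disappears once the spaces are replaced by the corresponding quotients of $\ell_\infty$.

We shall answer this question here. Our results are stated in terms of two notions.

\begin{definition}\label{def_si}
A Banach space $Y$ is {\it separably injective} if, for every separable Banach space $Z$ and every subspace $E\subset Z$, each operator $E\to Y$ extends to an operator $Z\to Y$.
\end{definition}

\begin{definition}\label{def_uwn}
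A normalised sequence $(x_i)_{i=1}^\infty$ in a Banach space is {\it uniformly weakly null} if the numbers
\begin{equation}\label{phi}
\varphi(M)=\sup\Biggl\{\Bigl\|\sum_{i\in F}\e_ix_i\Bigr\|\colon F\subset\N,\ \abs{F}=M,\ \e_i=\pm1\Biggr\}
\end{equation}
satisfy $\varphi(M)/M\to0$ as $M\to\infty$.
\end{definition}

The unit vector bases of $c_0$ and $\ell_p$ ($1<p<\infty$) are uniformly weakly null, so such sequences exist also in $L_p$ ($1\leq p<\infty$) and in every infinite-dimensional $\Ca(K)$-space. More generally, a normalised weakly null sequence has a uniformly weakly null subsequence if it has a spreading model not equivalent to the basis of $\ell_1$ (see \cite{BL}).

By the theorems of Sobczyk \cite{sobczyk} and Zippin \cite{zippin}, $c_0$ is, up to isomorphism, the only infinite-dimensional space that is both separable and separably injective. Non-separable examples were studied systematically by Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno \cite{ACCGM,book}. They observed that $\ell_\infty/Y$ is separably injective whenever $Y$ is. This leaves undecided the first case one would like to know:
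\begin{quote}
{\it Is $\ell_\infty/\Ca[0,1]$ separably injective?}
\end{quote}
The question belongs to the problems discussed in \cite[Chapter~6]{book} and \cite{CCG}.\footnote{This attribution is given from memory, hence without a problem number.} The answer does not depend on the embedding of $\Ca[0,1]$ into $\ell_\infty$. It is positive if and only if $\Ext^2(X,\Ca[0,1])=0$ for every separable $X$, and also if and only if $\Ext(W,\Ca[0,1])=0$ for every subspace $W$ of $\ell_1$.

The results on $\Ext^1$ might suggest a positive answer. Johnson and Zippin \cite{JZ95} proved that $\Ext(W,\Ca(K))=0$ when $W$ is the dual of a subspace of $c_0$. Since quotients of $c_0$ embed into $c_0$ \cite{JZ74}, this covers all weak$^\ast$-closed subspaces of $\ell_1$. The basic non-trivial twisted sum of $\Ca[0,1]$ and $c_0$ is due to Foia\c{s} and Singer \cite{FS}. Cabello S\'anchez, Castillo, Kalton and Yost \cite{CCKY} showed that $\Ext(X,\Ca[0,1])\neq0$ for every separable $X$ failing the Schur property, and they made a detailed study of $\Ext(X,\Ca(\omega^\omega))$. However, subspaces of $\ell_1$ do have the Schur property.

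As for the higher functors, Cabello S\'anchez, Castillo and Garc\'ia \cite{CCG} showed, using a construction of Bourgain, that $\Ext^2(\cdot,Y)$ may vanish on all separable spaces without $Y$ being separably injective; their $Y$ is not a $\Li$-space. It is also known that $\Ext^2(\ell_2,\ell_2)\neq0$ \cite{CCCFG}. Recently, Lambie-Hanson and Schrittesser \cite{LS} obtained lower bounds for the injective dimension of $c_0$ under additional set-theoretic hypotheses. These carry over to $\Ca[0,1]$, but by Sobczyk's theorem they concern only non-separable $X$.

Our main result gives a negative answer, in every degree and with classical spaces as witnesses. Its case $n=1$ is essentially contained in \cite{CCKY}; the new cases are $n\geq2$.

\begin{theorem}\label{main}
Let $X$ and $Y$ be separable Banach spaces. Assume that $X$ contains a normalised uniformly weakly null sequence and that $Y$ contains an isomorphic copy of $\Ca(\omega^\omega)$. Then
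$$\Ext^n(X,Y)\neq0\quad\mbox{for every }n\geq1.$$
In particular, $\ell_\infty/Y$ is not separably injective.
\end{theorem}

Thus $Y$ may be $\Ca[0,1]$, the disc algebra or the Gurariy space. Among separable $\Ca(K)$-spaces the theorem leaves no intermediate behaviour: either $\Ca(K)$ is separably injective, or none of the spaces $\Ext^n(c_0,\Ca(K))$ vanishes. One might then expect that Zippin's theorem holds in all degrees for separable $\Li$-spaces. Our second result shows that it does not.

\begin{theorem}\label{BDthm}
Let $Y=Y_{a,b}$ be the Bourgain--Delbaen $\Li$-space with parameters $0<b<\frac12<a<1$, $a+b>1$. Then $\ell_\infty/Y$ is separably injective and $\Ext^n(X,Y)=0$ for all separable $X$ and all $n\geq2$, although $Y$ is not separably injective.
\end{theorem}

The setting of the proof of Theorem \ref{main} resembles an idea of Kochanek \cite{K}, which builds on the Kalton--Roberts theorem \cite{KR}. He translated the splitting of twisted sums into a stability problem for vector measures. For a $\Li$-valued nearly additive set function this problem is uniformly solvable on finite algebras, so the whole difficulty lies in making the local solutions agree. Our setting can be read as an analogue in higher order, with measures indexed by chains of finite algebras.

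Three ingredients of the proof have well-known models. The complex of such chains is a bounded version of the complex that computes derived limits \cite{jensen}. The choice of a subtree by continuity in Section~5 follows the pattern of \cite{FS} and \cite{CCKY}. The use of the first place at which two words differ in Section~4 is borrowed from the stepping-up lemma of Erd\H{o}s and Hajnal (see \cite{EHR}).

Section 2 recalls the homological facts we need, and Section 3 identifies $\Ext^n$ with the obstruction to stability of order $n$ (Proposition \ref{iso}). In Section 4 we construct finite families of closed forms which hardly overlap, but whose primitives must overlap heavily (Proposition \ref{schemes}). Section 5 turns these into cocycles with values in $\Ca(\omega^\omega)$, proves Theorem \ref{main} and derives its consequences (Corollaries \ref{corK}--\ref{corSVM}). Theorem \ref{BDthm} is proved in Section 6, which does not depend on Sections 3--5. Some questions that remain are listed in Section 7.

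All spaces are real, subspaces are closed and operators are bounded and linear. We write $\B(X,Y)$ for the space of operators from $X$ to $Y$, and $\Ca(\omega^\omega)$ for $\Ca[0,\omega^\omega]$. A hat over an argument means that it is omitted.

\section{Background on higher extension spaces}
\noindent
The spaces $\Ext^n(X,Y)$ are the derived functors of $\B(X,Y)$ in the category of Banach spaces; see \cite{CC} or \cite{CCG}. They are contravariant in $X$, covariant in $Y$, and additive. We shall use the following standard facts.

\begin{itemize}
\item[(E1)] If $Y$ is a subspace of an injective space $I$, then $\Ext^1(X,Y)$ is the cokernel of $\B(X,I)\to\B(X,I/Y)$, and $\Ext^{n+1}(X,Y)\cong\Ext^n(X,I/Y)$ for $n\geq1$. These identifications are natural in $X$.
\item[(E2)] If $W$ is a subspace of $\ell_1$, then $\Ext^{n+1}(\ell_1/W,Y)\cong\Ext^n(W,Y)$ for $n\geq1$.
\item[(E3)] $Y$ is separably injective if and only if $\Ext^1(X,Y)=0$ for every separable $X$ (see \cite{ACCGM}).
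\end{itemize}
Every separable space is a quotient of $\ell_1$, so these facts give the reformulations mentioned in the Introduction. They also show that if $\Ext^n(\cdot,Y)$ vanishes on all separable spaces, then so does $\Ext^{n+1}(\cdot,Y)$.

Recall that $Y$ is a $\Li$-space if and only if $Y^{\ast\ast}$ is injective \cite{LT}, and that biduals of injective spaces are injective. The next lemma is well known.

\begin{lemma}\label{local}
Let $Y$ be a Banach space.
\begin{itemize}
\item[{\rm (i)}] If $Y$ is a $\Li$-space contained in an injective space $I$, then $I/Y$ is a $\Li$-space.
\item[{\rm (ii)}] Every operator $T$ from a finite-dimensional space into $Y^{\ast\ast}/Y$ has a lifting to $Y^{\ast\ast}$ of norm at most $3\n{T}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i): The space $Y^{\perp\perp}$ is injective, hence complemented in $I^{\ast\ast}$. Therefore $(I/Y)^{\ast\ast}=I^{\ast\ast}/Y^{\perp\perp}$ is injective.

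(ii): It suffices to lift the inclusion of a finite-dimensional subspace $F\subset Y^{\ast\ast}/Y$. Let $U\colon F\to Y^{\ast\ast}$ be any linear lifting. For each $f$ in a finite $\e$-net of the unit sphere of $F$, pick $y_f\in Y$ with $\n{Uf-y_f}\leq1+\e$. Let $H$ be spanned by $U(F)$ and the vectors $y_f$. The principle of local reflexivity gives $V\colon H\to Y$ with $\n{V}\leq1+\e$ which is the identity on $H\cap Y$. Then $U-VU$ is a lifting, and on the net
$$\n{(U-VU)f}=\n{(Uf-y_f)-V(Uf-y_f)}\leq(2+\e)(1+\e).$$
For small $\e$ its norm is at most $3$.
\end{proof}

The following theorem reduces Theorem \ref{main} to the case $Y=\Ca(\omega^\omega)$.

\begin{theorem}[Pe\l czy\'nski \cite{pel}]\label{Pel}
Let $K$ be a compact metric space. A separable Banach space that contains an isomorphic copy of $\Ca(K)$ contains a complemented one.
\end{theorem}

\section{Stability of higher order and the functors $\Ext^n$}
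\noindent
A function $\nu$ from a ring of sets into $Y$ is {\it $1$-additive} if $\n{\nu(A\cup B)-\nu(A)-\nu(B)}\leq1$ for disjoint $A$ and $B$. Suppose that $Y$ is a $\Li$-space and $\nu$ is defined on the finite subsets of $\N$. By \cite[Corollary 2.6]{K}, for each finite $G\subset\N$ there is a vector measure $\mu_G$ on $2^G$ whose distance from $\nu$ is bounded independently of $G$. Regard $\mu_G$ as an operator $\ell_\infty(G)\to Y$. For $G_0\subset G_1$, the differences $\mu_{G_1}-\mu_{G_0}$ are then uniformly bounded on $\ell_\infty(G_0)$. The function $\nu$ is close to a single measure exactly when a bounded correction of the family $(\mu_G)$ makes all these differences zero. Here is the same problem in order $n$.

\begin{definition}\label{cochains}
A {\it filtration} of a Banach space $X$ is an increasing family $X_\bullet=(X_G)_{G\in\Lambda}$ of finite-dimensional subspaces, indexed by a directed set, whose union is dense. An {\it $n$-cochain} with values in $Y$ assigns to each chain $G_0\leq\ldots\leq G_n$ in $\Lambda$ an operator $f(G_0,\ldots,G_n)\colon X_{G_0}\to Y$. It is {\it bounded} if $\n{f}:=\sup\n{f(G_0,\ldots,G_n)}$ is finite. We put
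$$(\dd f)(G_0,\ldots,G_{n+1})=\sum_{i=0}^{n+1}(-1)^if(G_0,\ldots,\widehat{G_i},\ldots,G_{n+1})\big|_{X_{G_0}},$$
and call $f$ a {\it cocycle} if $\dd f=0$. The bounded cochains form a complex $C^\bullet(X_\bullet,Y)$, whose cohomology is denoted by $H^n(X_\bullet,Y)$.
\end{definition}

If $\mu$ is an arbitrary $(n-1)$-cochain with bounded defect $\dd\mu$, then the class of $\dd\mu$ in $H^n(X_\bullet,Y)$ is zero precisely when $\mu$ lies at a finite distance from a cochain with no defect.

\begin{proposition}\label{iso}
Let $Y$ be a $\Li$-space and $X_\bullet$ be a filtration of $X$. Then
$$H^n(X_\bullet,Y)\cong\Ext^n(X,Y)\quad\mbox{for }n\geq1.$$
If $X_\bullet'$ is a filtration of $X'$ with the same index set, and $R\colon X\to X'$ is an operator with $R(X_G)\subset X'_G$ for all $G$, then the map $\Ext^n(X',Y)\to\Ext^n(X,Y)$ induced by $R$ corresponds to $f\mapsto f\circ R$.
\end{proposition}
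\begin{proof}
For any space $Z$, a bounded $0$-cocycle is a bounded compatible family of operators, so $H^0(X_\bullet,Z)=\B(X,Z)$.

Next, $H^n(X_\bullet,Y^{\ast\ast})=0$ for $n\geq1$, by a compactness argument like that of \cite[Proposition 2.2]{K}. Take an ultrafilter $\mathcal U$ on $\Lambda$ containing all the sets $\{G\colon G\geq G_0\}$. Given a bounded $n$-cocycle $f$, put
$$g(G_0,\ldots,G_{n-1})x=(-1)^n\,w^\ast\mbox{-}\lim_{G,\,\mathcal U}f(G_0,\ldots,G_{n-1},G)x.$$
Passing to the limit in $(\dd f)(G_0,\ldots,G_n,G)=0$ gives $\dd g=f$, and $\n{g}\leq\n{f}$.

By Lemma \ref{local}(ii), the sequence of complexes
$$0\longrightarrow C^\bullet(X_\bullet,Y)\longrightarrow C^\bullet(X_\bullet,Y^{\ast\ast})\longrightarrow C^\bullet(X_\bullet,Y^{\ast\ast}/Y)\longrightarrow0$$
is exact. Its long exact sequence identifies $H^1(X_\bullet,Y)$ with the cokernel of $\B(X,Y^{\ast\ast})\to\B(X,Y^{\ast\ast}/Y)$, and $H^{n+1}(X_\bullet,Y)$ with $H^n(X_\bullet,Y^{\ast\ast}/Y)$. Since $Y^{\ast\ast}$ is injective and $Y^{\ast\ast}/Y$ is again a $\Li$-space, (E1) and induction on $n$ give the isomorphism. Every map used commutes with composition with $R$.
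\end{proof}

\section{Sparse families of closed forms}
\noindent
This section is finite and combinatorial. For $k\geq0$, a {\it $k$-form} on a non-empty finite set $A$ is an alternating function $A^k\to\R$; a $0$-form is just a number. For a function $g\colon A\to\R$ and a $k$-form $\chi$, the formula
$$(g\wedge\chi)(a_0,\ldots,a_k)=\sum_{i=0}^k(-1)^ig(a_i)\chi(a_0,\ldots,\widehat{a_i},\ldots,a_k)$$
defines a $(k+1)$-form, and $g\wedge(h\wedge\chi)=-h\wedge(g\wedge\chi)$. Put $\dd\chi=\ind_A\wedge\chi$. We call $\psi$ {\it closed} if $\dd\psi=0$, and $\chi$ a {\it primitive} of $\psi$ if $\dd\chi=\psi$. The following facts are immediate:
\begin{itemize}
\item $\dd\dd\chi=0$, and $g\wedge\psi$ is closed whenever $\psi$ is;
\item the pull-back of a closed form under any map is closed;
\item a closed $k$-form $\psi$, $k\geq1$, has the primitive $\psi(c,\cdot)$ for each $c\in A$.
\end{itemize}

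\begin{definition}\label{scheme}
Let $n,M\geq1$. An {\it $(n,M)$-scheme} consists of a finite linearly ordered set $L$, a finite family $(I_j)_{j\in J}$ of non-empty intervals $I_j=[\alpha_j,\beta_j]$ of $L$ (repetitions allowed), and closed $n$-forms $\psi_j$ on $I_j$, such that:
\begin{itemize}
\item[(S1)] for every $\sigma\in L^n$ we have $\sum_{\{j\colon\sigma\in I_j^n\}}\abs{\psi_j(\sigma)}\leq n!$;
\item[(S2)] if $\chi_j$ is a primitive of $\psi_j$ for each $j\in J$, then there exist $\rho\in L^{n-1}$ and $F\subset J$ with $\abs{F}=M$ such that $\rho\in I_j^{n-1}$ for all $j\in F$, and $\sum_{j\in F}\abs{\chi_j(\rho)}\geq M$.
\end{itemize}
\end{definition}

The bound in (S1) does not depend on $M$, and this is what matters.

\begin{proposition}\label{schemes}
For all $n,M\geq1$ there exists an $(n,M)$-scheme with $\abs{L}\geq M$.
\end{proposition}
\begin{proof}
For $n=1$ take $L=J=\{1,\ldots,M\}$, $I_j=\{j\}$ and $\psi_j=1$. The only primitive of $\psi_j$ is the number $1$, and (S2) holds with $F=J$ and the empty tuple $\rho$.

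Suppose that an $(n,M)$-scheme is given on $L$. We construct an $(n+1,M)$-scheme on the set $L'$ of all words $a=(a(x))_{x\in L}$ whose letters $a(x)=(a'(x),a''(x))$ belong to $\{-1,1\}^2$. Order the four letters in any way and order $L'$ lexicographically. Let $\Delta(a,c)$ be the first position at which $a$ and $c$ differ, with $\Delta(a,a)=\infty$.

The new indices are the pairs $(j,u)$, where $j\in J$ and $u$ is a word on the positions $x<\alpha_j$. Let $I'_{j,u}$ be the set of words that begin with $u$; it is an interval of $L'$. For $a,c\in I'_{j,u}$ put
$$f_j(a)=a''(\beta_j)\in\{-1,1\},\qquad\Delta_j(a,c)=\min\{\Delta(a,c),\beta_j\}\in I_j,$$
and define
\begin{equation}\label{step}
\psi'_{j,u}(a_0,\ldots,a_n)=\sum_{i=0}^n(-1)^if_j(a_i)\,\psi_j\bigl((\Delta_j(a_i,a_l))_{l\neq i}\bigr),
\end{equation}
where $l$ runs in increasing order. If $\Psi_c$ is the pull-back of $\psi_j$ under $\Delta_j(c,\cdot)$, then
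$$\psi'_{j,u}=\sum_{c\in I'_{j,u}}f_j(c)\,\ind_{\{c\}}\wedge\Psi_c.$$
Hence $\psi'_{j,u}$ is a closed $(n+1)$-form.

\vspace*{2mm}\noindent
{\it Claim 1. }The new family satisfies (S1).

\vspace*{1mm}\noindent
{\it Proof of Claim 1. }Fix $a_0,\ldots,a_n\in L'$, which we may assume distinct, and put $\sigma_i=(\Delta(a_i,a_l))_{l\neq i}\in L^n$. For each $j$, at most one of the intervals $I'_{j,u}$ contains all the words $a_i$.

The value \eqref{step} depends only on the letters in positions $x\leq\beta_j$. Being alternating, it vanishes if two of the words agree in all these positions. So, if it is non-zero, then every $\Delta(a_i,a_l)$ with $i\neq l$ lies in $I_j$. In that case $\sigma_i\in I_j^n$ for all $i$, and
$$\abs{\psi'_{j,u}(a_0,\ldots,a_n)}\leq\sum_{i=0}^n\abs{\psi_j(\sigma_i)}.$$
The tuples $\sigma_i$ do not depend on $j$. Summing over $j$ we obtain the bound $(n+1)\cdot n!$.

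\vspace*{2mm}\noindent
{\it Claim 2. }The new family satisfies (S2).

\vspace*{1mm}\noindent
{\it Proof of Claim 2. }Let $\chi'_{j,u}$ be primitives of $\psi'_{j,u}$. Choose $a\in L'$ uniformly at random, and let $u_j$ be its restriction to the positions $x<\alpha_j$. For $x\in L$ define a word $b_x$, depending on $a$, by
$$b_x(y)=\begin{cases}a(y)&\mbox{if }y<x,\\ (-a'(x),1)&\mbox{if }y=x,\\ (1,1)&\mbox{if }y>x.\end{cases}$$
Then $\Delta(a,b_x)=x$. For $x\in I_j$ the words $a$ and $b_x$ lie in $I'_{j,u_j}$. Moreover,
\begin{equation}\label{indep}
\mbox{the random sign }f_j(a)\mbox{ has mean }0\mbox{ and is independent of }\bigl(u_j,(b_x)_{x\in I_j}\bigr).
\end{equation}
Define an $(n-1)$-form on $I_j$ by
$$\chi_j(x_1,\ldots,x_{n-1})=-\E\bigl[f_j(a)\,\chi'_{j,u_j}(a,b_{x_1},\ldots,b_{x_{n-1}})\bigr].$$

For $x_1,\ldots,x_n\in I_j$ we have
\begin{equation}\label{expand}
\begin{split}
\psi'_{j,u_j}(a,b_{x_1},\ldots,b_{x_n})={}&\chi'_{j,u_j}(b_{x_1},\ldots,b_{x_n})\\
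&+\sum_{i=1}^n(-1)^i\chi'_{j,u_j}(a,b_{x_1},\ldots,\widehat{b_{x_i}},\ldots,b_{x_n}).
\end{split}
\end{equation}
Multiply by $f_j(a)$ and take expectations. On the right, the first term contributes $0$ by \eqref{indep}, and the sum contributes $\dd\chi_j(x_1,\ldots,x_n)$. On the left, use \eqref{step}. The term $i=0$ equals $f_j(a)\psi_j(x_1,\ldots,x_n)$. The other terms are functions of $b_{x_1},\ldots,b_{x_n}$ alone, because $\Delta_j(b_{x_i},a)=x_i$, so they contribute $0$. Thus $\dd\chi_j=\psi_j$.

Apply (S2) for the old scheme to the forms $\chi_j$, getting $\rho=(x_1,\ldots,x_{n-1})$ and $F$. Then
$$M\leq\sum_{j\in F}\abs{\chi_j(\rho)}\leq\E\sum_{j\in F}\bigl|\chi'_{j,u_j}(a,b_{x_1},\ldots,b_{x_{n-1}})\bigr|.$$
For some $a$ the last sum is at least $M$. The tuple $(a,b_{x_1},\ldots,b_{x_{n-1}})$ and the $M$ distinct indices $(j,u_j)$, $j\in F$, are as required.

\vspace*{1mm}
Since $\abs{L'}=4^{\abs{L}}\geq M$, the induction is complete.
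\end{proof}

\begin{remark}
For $n=2$ the construction gives $\psi'_{j,u}(a_0,a_1)=f_j(a_0)-f_j(a_1)$, where $f_j$ acts on $I'_{j,u}$ as a Haar-type function. Two points are separated by at most one of the functions whose intervals contain them both. On the other hand, each point lies in $M$ intervals, and no choice of additive constants makes the corresponding functions small on average.
\end{remark}

We shall need (S2) for approximate primitives.

\begin{lemma}\label{approx}
In an $(n,M)$-scheme, let $\chi_j$ be $(n-1)$-forms on $I_j$ with $\abs{\dd\chi_j-\psi_j}\leq\frac12$ everywhere. Then there are $\rho$ and $F$ as in {\rm (S2)}, except that $\sum_{j\in F}\abs{\chi_j(\rho)}\geq M/2$.
\end{lemma}
\begin{proof}
The form $\dd\chi_j-\psi_j$ is closed. Hence $\chi_j-(\dd\chi_j-\psi_j)(\alpha_j,\cdot)$ is a primitive of $\psi_j$, and it differs from $\chi_j$ by at most $\frac12$. Apply (S2) to these primitives.
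\end{proof}

\section{Instability of every order in $\Ca(\omega^\omega)$}
\noindent
Fix $n\geq1$. For each $M\in\N$ choose an $(n,M)$-scheme on $\{1,\ldots,N_M\}$, where $N_M\geq M$. Denote its index set by $J_M$, and take these sets pairwise disjoint.

Let $S_M$ be the set of sequences of length $1,\ldots,N_M+1$ with terms in $\N\times\{-1,1\}$, and let $S$ be the disjoint union of the sets $S_M$. We write $s\preceq t$ if $s$ and $t$ lie in the same $S_M$ and $s$ is an initial segment of $t$. The length of $t$ is denoted by $\abs{t}$, and the sign in its $l$th term by $\e_l(t)$. Put $[t]=\{p\in S\colon t\preceq p\}$.

A basic neighbourhood of $t$ is obtained from $[t]$ by removing finitely many sets $[t']$, where $t'$ is an immediate successor of $t$. Each $[t]$ is then compact and open, and $t\in S_M$ has Cantor--Bendixson rank $N_M+1-\abs{t}$. The one-point compactification of $S$ is therefore countable, and its $\omega$th derived set is one point. By the Mazurkiewicz--Sierpi\'nski theorem it is homeomorphic to $[0,\omega^\omega]$ (see \cite{rosenthal}). Consequently,
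$$Y_0:=\Ca_0(S)$$
is isometric to a hyperplane of $\Ca(\omega^\omega)$. In particular, it is a $\Li$-space.

Let $\Lambda$ be the set of all finite subsets of $S$ that are closed under initial segments, directed by inclusion. For $p\in S$ and $G\in\Lambda$, let $\abs{p}_G$ be the number of $t\in G$ with $t\preceq p$. Put
$$\Gamma=\bigcup_{M\in\N}\bigl\{(s,j)\in S_M\times J_M\colon\abs{s}=\alpha_j\bigr\},\qquad\Gamma_G=\{(s,j)\in\Gamma\colon s\in G\}.$$
The set $\Gamma$ is countably infinite and each $\Gamma_G$ is finite. So the spaces $E_G=\spn\{e_\gamma\colon\gamma\in\Gamma_G\}$ form a filtration of $c_0(\Gamma)$.

Given $G_0\subset\ldots\subset G_n$ in $\Lambda$, $(s,j)\in\Gamma_{G_0}$ and $p\in S$, write $m_i=\abs{p}_{G_i}$ and define
\begin{equation}\label{zeta}
\bigl(\zeta(G_0,\ldots,G_n)e_{s,j}\bigr)(p)=
\begin{cases}
\e_{\beta_j+1}(p)\,\psi_j(m_0,\ldots,m_{n-1})&\mbox{if }s\preceq p\mbox{ and }m_{n-1}\leq\beta_j<m_n,\\
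0&\mbox{otherwise.}
\end{cases}
\end{equation}
In the first case $\alpha_j\leq m_0\leq\ldots\leq m_{n-1}\leq\beta_j<\abs{p}$, so the formula makes sense. Extend $\zeta(G_0,\ldots,G_n)$ linearly to $E_{G_0}$. In the language of Section 3, it is a vector measure on the algebra of subsets of $\Gamma_{G_0}$.

\begin{lemma}\label{cocycle}
$\zeta$ is an $n$-cocycle with values in $Y_0$, and $\n{\zeta}\leq n!$.
\end{lemma}
\begin{proof}
As a function of $p$, the value \eqref{zeta} depends only on the longest initial segment of $p$ in $G_n$, and it is zero if there is none. Hence it is a linear combination of the functions $\ind_{[t]}$, $t\in G_n$, and belongs to $Y_0$.

Fix $p\in S_M$. For each $j\in J_M$ there is at most one $s\preceq p$ with $\abs{s}=\alpha_j$. If the pair $(s,j)$ gives a non-zero value in \eqref{zeta}, then $(m_0,\ldots,m_{n-1})\in I_j^n$. By (S1), the absolute values of \eqref{zeta} add up to at most $n!$ over $(s,j)\in\Gamma_{G_0}$. This proves the norm estimate.

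To see that $\dd\zeta=0$, fix $(s,j)$ and $p$. We may assume that $s\preceq p$ and $\abs{p}>\beta_j$, since otherwise all the values involved are zero. Let $\tilde\psi$ be the pull-back of $\psi_j$ to $[\alpha_j,\abs{p}]$ under $m\mapsto\min\{m,\beta_j\}$. Put $g(m)=0$ for $m\leq\beta_j$ and $g(m)=\e_{\beta_j+1}(p)$ for $m>\beta_j$. For every chain whose members contain $s$, the value \eqref{zeta} equals
$$\tilde\psi(m_0,\ldots,m_{n-1})\bigl(g(m_n)-g(m_{n-1})\bigr).$$
Let $h(m_0,\ldots,m_{n-1})=\tilde\psi(m_0,\ldots,m_{n-1})g(m_{n-1})$. Since $\tilde\psi$ is closed, the last expression is
$$(-1)^{n+1}\sum_{i=0}^n(-1)^ih(m_0,\ldots,\widehat{m_i},\ldots,m_n).$$
Applying the alternating sum a second time gives $0$.
\end{proof}

\begin{proposition}\label{unstable}
Let $(x_\gamma)_{\gamma\in\Gamma}$ be an enumeration of a normalised uniformly weakly null basic sequence, with closed linear span $X_0$. Put $X_G=\spn\{x_\gamma\colon\gamma\in\Gamma_G\}$, and let $R_0\colon X_0\to c_0(\Gamma)$ be the operator given by $R_0x_\gamma=e_\gamma$. Then the class of $\zeta\circ R_0$ in $H^n(X_\bullet,Y_0)$ is non-zero.
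\end{proposition}
\begin{proof}
The operator $R_0$ exists because the coefficient functionals of a normalised basis are uniformly bounded. Suppose that $\zeta\circ R_0=\dd\theta$ for a bounded $(n-1)$-cochain $\theta$. Fix $M$ and put $N=N_M$. We shall prove that
\begin{equation}\label{goal}
M/2\leq\n{\theta}\,\varphi(M),
\end{equation}
where $\varphi$ is given by \eqref{phi}. This is impossible for large $M$.

For $t\in S$, let $G(t)\in\Lambda$ be the set of initial segments of $t$, including $t$. We first choose a binary subtree of $S_M$. To each sequence of signs $w$ of length $1,\ldots,N+1$ we assign a node $t_w\in S_M$ of the same length and with the same signs. The two nodes of length $1$ are arbitrary. Suppose that $t_w$ has been chosen and $\abs{w}\leq N$. The set
$$\mathcal Y_w=\bigl\{\theta(G(s_1),\ldots,G(s_n))x_\gamma\colon s_1\preceq\ldots\preceq s_n\preceq t_w,\ \gamma\in\Gamma_{G(s_1)}\bigr\}$$
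consists of finitely many functions, all continuous at $t_w$. Hence all but finitely many immediate successors $t'$ of $t_w$ satisfy
\begin{equation}\label{cont}
\abs{y(p)-y(t_w)}\leq\tfrac12\quad\mbox{for all }y\in\mathcal Y_w\mbox{ and }p\in[t'].
\end{equation}
Pick two such successors, one with each last sign, and assign them to the two extensions of $w$.

Now let $b=(b_1,\ldots,b_{N+1})$ be a sequence of independent random signs, each with mean $0$, and let $b|m$ denote its first $m$ terms. Put
$$p=t_b,\qquad D_m=G(t_{b|m})\quad(1\leq m\leq N+1),\qquad z_j=x_{(t_{b|\alpha_j},\,j)}\quad(j\in J_M).$$
Then $\abs{p}_{D_m}=m$, and $z_j\in X_{D_m}$ whenever $m\geq\alpha_j$. For every $b$, the vectors $z_j$ are distinct terms of our sequence. Let $\chi_j$ be the $(n-1)$-form on $I_j$ given on increasing tuples by
\begin{equation}\label{chi}
\chi_j(m_1,\ldots,m_{n-1})=\E\Bigl[b_{\beta_j+1}\,\bigl(\theta(D_{m_1},\ldots,D_{m_{n-1}},D_{N+1})z_j\bigr)(p)\Bigr].
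\end{equation}

\vspace*{1mm}\noindent
{\it Claim. }$\abs{\dd\chi_j-\psi_j}\leq\frac12$ on $I_j^n$.

\vspace*{1mm}\noindent
{\it Proof of the Claim. }It is enough to consider $m_1<\ldots<m_n$ in $I_j$. Evaluate the identity $\zeta\circ R_0=\dd\theta$ on the chain $(D_{m_1},\ldots,D_{m_n},D_{N+1})$, at the vector $z_j$ and the point $p$. By \eqref{zeta},
\begin{equation}\label{evaluated}
\begin{split}
b_{\beta_j+1}\psi_j(m_1,\ldots,m_n)={}&\sum_{i=1}^n(-1)^{i-1}\bigl(\theta(D_{m_1},\ldots,\widehat{D_{m_i}},\ldots,D_{m_n},D_{N+1})z_j\bigr)(p)\\
&+(-1)^ny(p),
\end{split}
\end{equation}
where $y=\theta(D_{m_1},\ldots,D_{m_n})z_j$. Put $w=b|\beta_j$. The function $y$ belongs to $\mathcal Y_w$ and is determined by $w$. Thus $y(t_w)$ is independent of $b_{\beta_j+1}$, and \eqref{cont} yields
$$\bigl|\E[b_{\beta_j+1}y(p)]\bigr|=\bigl|\E[b_{\beta_j+1}(y(p)-y(t_w))]\bigr|\leq\tfrac12.$$
Multiplying \eqref{evaluated} by $b_{\beta_j+1}$ and taking expectations proves the Claim.

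\vspace*{2mm}
Let $\rho=(m_1,\ldots,m_{n-1})$ and $F\subset J_M$ be given by Lemma \ref{approx}. The entries of $\rho$ are distinct, since the sum in that lemma is non-zero, and we may arrange them increasingly. By \eqref{chi}, there is a value of $b$ for which
$$\frac M2\leq\sum_{j\in F}\bigl|\bigl(\theta(D_{m_1},\ldots,D_{m_{n-1}},D_{N+1})z_j\bigr)(p)\bigr|.$$
The same operator and the same point occur in all $M$ summands. So, for suitable signs, the right-hand side is at most $\n{\theta}\cdot\n{\sum_{j\in F}\pm z_j}$. This gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A uniformly weakly null sequence is weakly null. Passing to a subsequence, we may therefore assume that the given sequence in $X$ is basic. Let $X_0$ and $R_0$ be as in Proposition \ref{unstable}. By that proposition and Proposition \ref{iso}, the map
$$\Ext^n(c_0(\Gamma),Y_0)\longrightarrow\Ext^n(X_0,Y_0)$$
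induced by $R_0$ is non-zero. By Sobczyk's theorem, $R_0$ extends to an operator $X\to c_0(\Gamma)$. Hence this map factors through $\Ext^n(X,Y_0)$, which must be non-zero.

The space $Y_0$ is complemented in $\Ca(\omega^\omega)$. By Theorem \ref{Pel}, it is isomorphic to a complemented subspace of $Y$, so $\Ext^n(X,Y)\neq0$. Finally, $\Ext^1(c_0,\ell_\infty/Y)\cong\Ext^2(c_0,Y)\neq0$, and $\ell_\infty/Y$ is not separably injective by (E3).
\end{proof}

Recall that a compact space has {\it finite height} if one of its derived sets of finite order is empty.

\begin{corollary}\label{corK}
For a compact metric space $K$ the following assertions are equivalent:
\begin{itemize}
\item[{\rm (i)}] $K$ has finite height;
\item[{\rm (ii)}] $\Ca(K)$ is separably injective;
\item[{\rm (iii)}] $\ell_\infty/\Ca(K)$ is separably injective;
\item[{\rm (iv)}] $\Ext^n(c_0,\Ca(K))=0$ for some $n\geq1$;
\item[{\rm (v)}] $\Ext^n(\ell_2,\Ca(K))=0$ for some $n\geq1$.
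\end{itemize}
\end{corollary}
\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are in \cite{ACCGM}, and (iii) implies both (iv) and (v) with $n=2$. If $K$ does not have finite height, then $\Ca(K)$ contains $\Ca(\omega^\omega)$ by the classification of separable $\Ca(K)$-spaces (see \cite{rosenthal}). In that case Theorem \ref{main} excludes (iv) and (v).
\end{proof}

By (E2), the Johnson--Zippin theorem does not extend from weak$^\ast$-closed subspaces of $\ell_1$ to all of them:

\begin{corollary}\label{corW}
Let $W$ be the kernel of a quotient map from $\ell_1$ onto $c_0$, $\ell_p$ $(1<p<\infty)$, $L_1$ or $\Ca[0,1]$. Then $\Ext^n(W,\Ca[0,1])\neq0$ for every $n\geq1$. In particular, there is a non-trivial twisted sum of $\Ca[0,1]$ and Lindenstrauss's $\mathscr L_1$-space $\ker(\ell_1\to L_1)$ from {\rm\cite{lind}}.
\end{corollary}

The last corollary returns to ordinary set functions. Following \cite{K}, a space $Z$ has the {\it $\kappa$-$\SVM$ property} if there is $v<\infty$ such that every $1$-additive $Z$-valued function on an algebra of cardinality less than $\kappa$ is within $v$ of a finitely additive one. The least $\kappa$ for which this fails is denoted by $\tau(Z)$.

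\begin{corollary}\label{corSVM}
We have $\tau(\ell_\infty/\Ca[0,1])=\omega_1$.
\end{corollary}
\begin{proof}
The space $Z=\ell_\infty/\Ca[0,1]$ is a $\Li$-space by Lemma \ref{local}(i), so $\tau(Z)>\omega$ by \cite[Corollary 2.6]{K}. According to \cite[Theorem 4.2(ii)]{K}, the $\omega_1$-$\SVM$ property would imply $\Ext^1(c_0,Z)=0$, contrary to Theorem \ref{main}.
\end{proof}

\section{Quotients of $\ell_\infty$ by Bourgain--Delbaen spaces}
\noindent
We first recall the features of the construction that will be used (see also \cite{haydon}).

\begin{theorem}[Bourgain \& Delbaen \cite{BD}]\label{BDdef}
Let $0<b<\frac12<a<1$ and $a+b>1$. There exist finite sets $\Gamma_1\subset\Gamma_2\subset\ldots$ with infinite union $\Gamma$, a constant $\lambda$, and linear maps $P_k\colon\R^\Gamma\to\ell_\infty(\Gamma)$ with the following properties:
\begin{itemize}
\item[{\rm (B1)}] $P_kx$ agrees with $x$ on $\Gamma_k$, $\n{P_kx}\leq\lambda\max_{\Gamma_k}\abs{x}$, and $P_mP_k=P_{\min\{m,k\}}$;
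\item[{\rm (B2)}] for each $\gamma\in\Gamma_{k+1}\setminus\Gamma_k$ there are $1\leq p\leq k$, $\xi\in\Gamma_p$, $\eta\in\Gamma_k$ and scalars $\abs{a_\gamma}\leq a$, $\abs{b_\gamma}\leq b$ such that
$$(P_kx)(\gamma)=a_\gamma x(\xi)+b_\gamma(x-P_px)(\eta)\quad\mbox{for }x\in\R^\Gamma;$$
\item[{\rm (B3)}] the closure $Y_{a,b}$ of $\bigcup_kP_k(\R^\Gamma)$ in $\ell_\infty(\Gamma)$ is an infinite-dimensional separable $\Li$-space containing no copy of $c_0$.
\end{itemize}
\end{theorem}

Put $Q_m=\mathrm{id}-P_m$, and let $\gamma$ be as in (B2). For $m\leq k$, apply (B2) to $Q_mx$ and use $Q_mx=Q_kx+P_kQ_mx$. This gives
$$(Q_mx)(\gamma)=(Q_kx)(\gamma)+a_\gamma(Q_mx)(\xi)+b_\gamma(Q_{\max\{m,p\}}x)(\eta).$$
Since $(Q_mx)(\xi)=0$ for $m\geq p$, we obtain
\begin{align}
(Q_mx)(\gamma)&=(Q_kx)(\gamma)+b_\gamma(Q_mx)(\eta)&&\mbox{for }p\leq m\leq k,\label{late}\\
(Q_mx)(\gamma)&=(Q_px)(\gamma)+a_\gamma(Q_mx)(\xi)&&\mbox{for }m\leq p.\label{early}
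\end{align}
The parameters $a$ and $b$ now occur in separate identities. This will let us avoid their sum, which exceeds $1$.

\begin{lemma}\label{angle}
Let $E$ be a subspace of a separable space $Z$, and let $\kappa>1$. There are finite-dimensional subspaces $Z_1\subset Z_2\subset\ldots$ with dense union in $Z$ such that the spaces $E_m=E\cap Z_m$ have dense union in $E$, and
\begin{equation}\label{ang}
\dist(z,E_m)\leq\kappa\,\dist(z,E)\quad\mbox{for }z\in Z_m.
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi\colon Z\to Z/E$ be the quotient map and let $F\subset Z$ be finite-dimensional. Take a fine finite net in the unit sphere of $\pi(F)$, and adjoin to $F$ a preimage of norm close to $1$ for each of its elements. The resulting space $F'$ has $\pi(F')=\pi(F)$. If the approximations are good enough, every $w\in\pi(F)$ has a preimage in $F'$ of norm at most $\kappa\n{w}$, which is \eqref{ang} for $F'$. Apply this repeatedly, adding at each step the next term of a dense sequence in $Z$ and of a dense sequence in $E$.
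\end{proof}

\begin{proof}[Proof of Theorem \ref{BDthm}]
Write $Y=Y_{a,b}$. Let $E$ be a subspace of a separable space $Z$, and let $T\colon E\to\ell_\infty(\Gamma)/Y$ have norm at most $1$. Put $A=\lambda+2$. Choose $\kappa>1$ with $(1+\kappa)b<1$, and then $C$ so large that
\begin{equation}\label{C}
A+aC\leq C\quad\mbox{and}\quad(1+2\kappa)A+(1+\kappa)bC\leq C.
\end{equation}
Take $Z_m$ and $E_m$ from Lemma \ref{angle}, and denote their unions by $Z_\infty$ and $E_\infty$.

Let $V\colon E_\infty\to\ell_\infty(\Gamma)$ be a linear, possibly unbounded, lifting of $T$. The operators $Q_k$ have norm at most $1+\lambda$ on $\ell_\infty(\Gamma)$ and tend to $0$ pointwise on $Y$. Hence
$$\limsup_k\n{Q_kVz}\leq(1+\lambda)\n{z}\quad\mbox{for }z\in E_\infty.$$
By compactness, $\n{Q_kV|_{E_m}}\leq A$ for each fixed $m$ and all large $k$. After repeating terms of the sequence $(Z_m)$ and inserting zero spaces at its beginning, we may assume that
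\begin{equation}\label{V}
\n{Q_mV|_{E_m}}\leq A\quad\mbox{for every }m.
\end{equation}

We shall construct a linear extension $U\colon Z_\infty\to\R^\Gamma$ of $V$ such that
\begin{equation}\label{U}
\abs{(Q_mUz)(\gamma)}\leq C\n{z}\quad\mbox{for all }m\geq1,\ z\in Z_m\mbox{ and }\gamma\in\Gamma.
\end{equation}
The coordinates of $U$ are defined inductively. The left-hand side of \eqref{U} vanishes for $\gamma\in\Gamma_m$, so for $\gamma\in\Gamma_1$ any linear extension will do.

Suppose that the coordinates in $\Gamma_k$ have been defined and satisfy \eqref{U}. Let $\gamma\in\Gamma_{k+1}\setminus\Gamma_k$, with $p$, $\xi$, $\eta$ as in (B2). The number $(P_kUz)(\gamma)$ is already determined. To define the $\gamma$th coordinate, we thus need to choose the linear functional $\delta(z)=(Q_kUz)(\gamma)$ on $Z_\infty$. On $E_\infty$ it has to agree with $\delta_0(z)=(Q_kVz)(\gamma)$. By \eqref{V}, we have $\n{\delta_0|_{E_k}}\leq A$.

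By \eqref{V} and the Hahn--Banach theorem, the functional $z\mapsto(Q_pVz)(\gamma)$ on $E_p$ has an extension $\psi$ to $Z_p$ with $\n{\psi}\leq A$. Put
$$\delta_1(z)=\psi(z)-b_\gamma(Q_pUz)(\eta)\quad\mbox{for }z\in Z_p.$$
Then $\n{\delta_1}\leq A+bC$. By \eqref{late} with $m=p$, the functionals $\delta_1$ and $\delta_0$ agree on $E_p=Z_p\cap E_k$. Together they define a functional on $Z_p+E_k$.

By \eqref{ang}, each $z\in Z_p+E_k$ can be written as $z'+e$ with $z'\in Z_p$, $e\in E_k$, $\n{z'}\leq\kappa\n{z}$ and $\n{e}\leq(1+\kappa)\n{z}$. The norm of our functional is therefore at most $\kappa(A+bC)+(1+\kappa)A$. Extend it to $Z_k$ with the same norm. Since $Z_k\cap E_\infty=E_k$, it extends further to a linear functional $\delta$ on $Z_\infty$ that agrees with $\delta_0$ on $E_\infty$.

Let us check \eqref{U} at $\gamma$, for $z\in Z_m$ with $\n{z}\leq1$. If $p\leq m\leq k$, then \eqref{late} and \eqref{C} give
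$$\abs{(Q_mUz)(\gamma)}\leq\kappa(A+bC)+(1+\kappa)A+bC\leq C.$$
If $m\leq p$, then $(Q_pUz)(\gamma)=\psi(z)$ by the choice of $\delta_1$. So \eqref{early} and \eqref{C} give
$$\abs{(Q_mUz)(\gamma)}\leq A+aC\leq C.$$
This completes the construction of $U$.

For $z\in Z_m$ we have $Uz=P_mUz+Q_mUz$, where $P_mUz\in Y$ and $\n{Q_mUz}\leq C\n{z}$. Hence $U$ takes values in $\ell_\infty(\Gamma)$ and induces an operator $Z\to\ell_\infty(\Gamma)/Y$ of norm at most $C$ that extends $T$. Thus $\ell_\infty(\Gamma)/Y$ is separably injective.

By (E1)--(E3), $\Ext^n(X,Y)=0$ for all separable $X$ and $n\geq2$, and the quotient $\ell_\infty/Y$ is separably injective for every embedding of $Y$. The space $Y$ itself is not separably injective, by (B3) and Zippin's theorem.
\end{proof}

\section{Final remarks}
\noindent
We close with some questions that our arguments do not decide.
\begin{enumerate}
\setlength{\itemsep}{0.6em}
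\item Theorems \ref{main} and \ref{BDthm} do not cover all separable $\Li$-spaces. The space $Y_{a,b}$ has Szlenk index $\omega$ by a theorem of Alspach \cite{alspach}, while spaces containing $\Ca(\omega^\omega)$ have larger index. For an infinite-dimensional separable $\Li$-space $Y$, is $\ell_\infty/Y$ separably injective exactly when the Szlenk index of $Y$ equals $\omega$?

\item For a separable $\Li$-space $Y$, consider the least $n\geq1$ such that $\Ext^n(\cdot,Y)$ vanishes on all separable spaces. It equals $1$ for $c_0$ and $2$ for $Y_{a,b}$, and it does not exist for $\Ca[0,1]$. Can it take any other value?

\item The word `uniformly' cannot be dropped from Theorem \ref{main}, because $\Ext(T,\Ca(\omega^\omega))=0$ for Tsirelson's space $T$ \cite{CCKY}. Can it be dropped when $Y=\Ca[0,1]$? In other words, must a separable space $X$ have the Schur property if $\Ext^n(X,\Ca[0,1])=0$ for some $n$? The first case to examine is $\Ext^2(T,\Ca[0,1])$.

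\item The $(n,M)$-scheme of Proposition \ref{schemes} lives on a set whose size is a tower of $n-1$ exponentials in $M$. For compacta of finite height $N$, our lower bound for the stability constant of order $n$ therefore grows like the $(n-1)$-times iterated logarithm of $N$. What is the true order of growth?
\end{enumerate}

\end{document}
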